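\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thA}{Theorems 2.3 and 3.1}
\newtheorem*{thB}{Theorem 6.2}
\newtheorem*{thC}{Theorem 7.1}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bK{{\mathbb K}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\dc{\overline{\partial}}
\newcommand\ii{\sqrt{-1}}
\newcommand\T{{\widehat{T}}}
\newcommand\M{{\mathcal M}}
\newcommand\Tg{{\mathcal T_{g,1}}}
\newcommand\To{{\mathcal T^{\circ}_{g,1}}}
\newcommand\fh{{\mathfrak h}}
\newcommand\omegaone{{\omega_{(1)}}}
\newcommand\Ct{{\widetilde{C}}}

\begin{document}

\title[Torelli Theorems for the Harmonic Magnus Expansion]
{Torelli Theorems for the Harmonic Magnus Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

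\begin{abstract}
Let $\mathcal T_{g,1}$, $g\geq1$, be the Teichm\"uller space of compact Riemann surfaces of genus $g$ with a point and a non-zero tangent vector. Kawazumi defined the harmonic Magnus expansion on this space and computed its differential. We prove that it is an injective immersion once the length of the tangent vector is forgotten. The period matrix is not part of the data, and is recovered from the expansion. The terms of degree $\leq3$ already give an immersion at every point if $g\geq2$, and those of degree $\leq5$ if $g=1$. Both bounds are sharp. For every surface of genus $g\geq2$ and almost every basepoint, the terms of degree $\leq3$ determine the point of Teichm\"uller space up to the third Johnson subgroup. An example in genus $2$ shows that exceptional basepoints occur.
\end{abstract}

\maketitle

\begin{center}
Introduction
\end{center}

Let $\Tg$, $g\geq1$, be the Teichm\"uller space of triples $(C,P_0,v)$, where $C$ is a compact Riemann surface of genus $g$ and $v$ is a non-zero tangent vector at $P_0\in C$. Write $\pi$ for the fundamental group of $C\setminus\{P_0\}$ based at $v$, and $\T$ for the completed tensor algebra on $H=H_1(C;\bR)$. As a higher analogue of the period matrix, Kawazumi \cite{K1} attached to each $x\in\Tg$ a homomorphism $\theta_x:\pi\to\T^\times$, the harmonic Magnus expansion. It is the holonomy of a canonical flat connection $\omega$. His main theorem \cite[Theorem 8.1]{K1} expresses the components $\theta^*\eta_p$, $p\geq1$, of the differential of $\theta$ through explicit quadratic differentials $N(\omega'\omega')_{(p+2)}$. The purpose of this paper is to determine the kernel of this differential and the fibers of $\theta$.

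There are two lines of earlier work on such questions. The first uses the mixed Hodge structure on the fundamental group. Hain \cite{Ha1} and Pulte \cite{P} showed that a truncation of it determines a pointed surface, with the possible exception of two points, and Kaenders \cite{Kae} treated twice pointed surfaces. There the period matrix belongs to the data, and the classical Torelli theorem supplies the surface. An expansion $\theta_x$ is only a collection of real numbers, and comes with no Hodge filtration.

The second line concerns Harris' harmonic volume \cite{H}, whose pointed version has differential $\theta^*\eta_1$. Hain \cite{Ha2} and Gao and Zhang \cite{GZ1,GZ2} proved that the harmonic volume has maximal rank at a {\bf general} point of the moduli space if $g\geq3$. It is locally constant on the hyperelliptic locus. Related connections and their variation in moduli are studied in \cite{Go,DESZ}. We know of no earlier result on the injectivity of $\theta$, or on its rank at {\bf every} point.

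By construction $\theta_x$ does not depend on the length of $v$. Let $\To$ be the quotient of $\Tg$ by the rescalings of $v$, a manifold of real dimension $6g-3$. We denote by $\theta^{\leq n}$ the part of $\theta$ of degree $\leq n$. Its differential is given by $\theta^*\eta_1,\dots,\theta^*\eta_{n-1}$. In Part I we prove

\begin{thA}
The map $\theta^{\leq n}$ is an immersion at every point of $\To$ if $n\geq3$ and $g\geq2$, or if $n\geq5$ and $g=1$. For smaller $n$ it is an immersion at no point.
\end{thA}

In particular, for $g\geq2$ the coefficients of $N(\omega'\omega')_{(3)}$ and $N(\omega'\omega')_{(4)}$ span the whole cotangent space $H^0(C;2K+2P_0)$. The main point is that $\theta^*\eta_2$ controls the variation of the period matrix. This follows from the definiteness of the Green pairing on $2$-forms, which is also the reason why the Kawazumi-Zhang invariant is positive \cite{K2,Z}. In Part II we prove the global theorem.

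\begin{thB}
For every $g\geq1$ the harmonic Magnus expansion is injective on $\To$.
\end{thB}

For $g\geq2$ we sum certain coefficients of $\theta_x$ into a power series attached to a class $\alpha\in H^1(C;\bR)$. In \S4 we continue it along the real axis. In \S5 we show that its exponential growth rate is a critical value of the multivalued harmonic function $\int_{P_0}\alpha$. Differentiating in $\alpha$, we recover in \S6 the image of $C$ in its real Jacobian. The classical Torelli theorem is not used. The link between growth rates and critical values is suggested by Witten's deformation \cite{W}, and the linear algebra in \S5 is an elementary form of an idea of Usher \cite{U} and Usher and Zhang \cite{UZ}.

Let $\M(n)$ be the $n$-th Johnson subgroup of the mapping class group, $\M(1)$ being the Torelli group. The map $\theta^{\leq n}$ is constant on the orbits of $\M(n)$. So the most one can ask of a truncation is that its fibers be these orbits.

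\begin{thC}
Let $C$ be any compact Riemann surface of genus $g\geq2$. For $P_0$ outside a subset of $C$ of measure zero, and for every $x\in\To$ lying over $(C,P_0)$, the fiber of $\theta^{\leq3}$ through $x$ is exactly $\M(3)x$.
\end{thC}

In Theorem 7.2 we show that the exceptional set is non-empty for the curve $Y^2=X^5+1$. We do not know whether exceptional points exist for $g\geq3$, or whether they disappear for some fixed $n>3$.

\tableofcontents

\part{The Kernel of the Maurer-Cartan Form}

\section{The Connection Form and its Coefficients}

We follow the conventions of \cite{K1}. A $1$-form $\varphi$ has $(1,0)$-part $\varphi'$ and $(0,1)$-part $\varphi''$, and $*\varphi=-\ii\varphi'+\ii\varphi''$. The Green operator $\Phi$ is defined, up to constants, by $d*d\Phi\Omega=\Omega-(\int_C\Omega)\delta_0$, where $\delta_0$ is the delta current at $P_0$. We put $\T_p=\prod_{m\geq p}H^{\otimes m}$, and identify $H^*_\bC=H^1(C;\bC)$ with the harmonic $1$-forms. An element of $\T$ is evaluated on a word $w=(a_1,\dots,a_m)$, $a_j\in H^*_\bC$, through its component of degree $m$. For instance, the intersection form $I\in H^{\otimes2}$ satisfies $I(a,b)=\int_Ca\wedge b$.

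The $\T_1$-valued connection form $\omega=\sum\omega_{(m)}$ is defined by $\omega(a)=a$ and
\begin{equation}\label{rec}
\omega(w)=*d\Phi\Bigl(\sum_{w=w_1w_2}\omega(w_1)\wedge\omega(w_2)\Bigr)
\end{equation}
for words of length $\geq2$. It satisfies $d\omega=\omega\wedge\omega-I\delta_0$. If $w$ has length $\geq2$, then $\omega(w)$ is coexact, and it vanishes if the letters of $w$ are all holomorphic, all antiholomorphic, or all equal. The harmonic Magnus expansion is
$$
\theta_x(\gamma)=1+\int_\gamma\omega+\int_\gamma\omega\omega+\cdots,\qquad\gamma\in\pi,
$$
where the rightmost form in an iterated integral is integrated first.

Let $N$ be the sum of the cyclic permutations on each $H^{\otimes m}$, and $q:=N(\omega'\omega')$. Thus
\begin{equation}\label{q}
q(w)=2\sum\omega'(w_1)\,\omega'(w_2),
\end{equation}
the sum being over the $\binom m2$ ways to cut the cyclic word $w$ of length $m$ into two arcs $w_1$ and $w_2$.

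The additive group $\bC$ acts on $\Tg$ by lifting $v\mapsto e^\lambda v$. We write $x\cdot\lambda$ for this action, so that $\To=\Tg/\bR$. A mapping class $\varphi\in\M_{g,1}$ induces $|\varphi|$ on $H$ and on $\T$. A real tangent vector $u$ of $\Tg$ can be represented by a smooth Beltrami differential $\mu$ vanishing near $P_0$. The derivative of $\theta_x(\gamma)$ along $u$ equals $\eta(u)\theta_x(\gamma)$ for a unique derivation $\eta(u)=\sum_{p\geq1}\eta_p(u)$ of $\T$, where
$$
\eta_p(u)\in H^*\otimes H^{\otimes(p+1)}\cong H^{\otimes(p+2)}.
$$
This $\eta_p$ is the form $\theta^*\eta_p$ of the Introduction. We will use the following results.

\begin{theorem}[Kawazumi \cite{K1}, \S\S5-8]\label{kaw}
\begin{enumerate}
\item Each $\omega(w)$ is smooth outside $P_0$, and integrable on $C$ and along the loops defining $\pi$. The map $\theta$ is real analytic, and $\theta_{\varphi x}=|\varphi|\circ\theta_x\circ\varphi^{-1}$.
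\item We have $\theta_{x\cdot\lambda}=e^{sI}\theta_xe^{-sI}$ with $s=\pm\Im\lambda/2\pi$. The value of $\theta_x$ at the boundary loop is $e^{\pm I}$. The signs are universal.
\item Each $q(w)$ is a quadratic differential holomorphic outside $P_0$. Its pole has order $\leq2$, and order $\leq1$ unless $w$ has length $4$.
\item For a word $w$ of length $p+2$ we have
$$
\eta_p(u)(w)=\int_Cq(w)\mu+\overline{\int_Cq(\overline w)\mu}.
$$
\end{enumerate}
\end{theorem}

By \eqref{rec} the form $\omega$ has values in the completed free Lie algebra on $H$, so $\theta_x(\gamma)$ is group-like. Together with (2), this says that $\theta_x$ is a symplectic expansion in the sense of Massuyeau \cite{Ma}. Hence $\eta_p(u)$ lies in the space $\fh_p$ of derivations of degree $p$ of the free Lie algebra which annihilate $I$.

Let $\Gamma_1=\pi$ and $\Gamma_{m+1}=[\Gamma_m,\pi]$. The group $\M(n)$ is the kernel of the action of $\M_{g,1}$ on $\pi/\Gamma_{n+1}$, and $\M(\infty):=\bigcap\M(n)$ is trivial. By Magnus' theorem \cite[Chapter 5]{MKS}, $\theta_x(\gamma)\in1+\T_m$ if and only if $\gamma\in\Gamma_m$, and then the term of degree $m$ is integral. In particular $\theta^{\leq n}$ is constant on the orbits of $\M(n)$. The next lemma reduces our global problem to the recovery of the pointed surface.

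\begin{lemma}\label{mark}
Let $3\leq n\leq\infty$ and $x,y\in\To$ with $\theta^{\leq n}_x=\theta^{\leq n}_y$. If some isomorphism of the underlying pointed surfaces induces the identity on $H$, then $y\in\M(n)x$.
\end{lemma}

\begin{proof}
We can write $y=\varphi(x\cdot\lambda)$ with $\varphi\in\M(1)$. Since $2\pi\ii$ acts as a boundary twist, we may assume $0\leq\Im\lambda<2\pi$. Theorem \ref{kaw} gives $\theta_x(\varphi^{-1}\gamma)\equiv e^{-sI}\theta_x(\gamma)e^{sI}$ modulo $\T_{n+1}$, with $|s|<1$. Hence
$$
\theta_x(\gamma^{-1}\varphi^{-1}(\gamma))\equiv1-s(IX-XI)\pmod{\T_4},
$$
where $X$ is the homology class of $\gamma$. Take for $X$ a member of an integral symplectic basis. Then $IX-XI$ has a coefficient $\pm1$, so $s$ is an integer and $s=0$. Thus $y=\varphi x$ in $\To$, and $\gamma^{-1}\varphi^{-1}(\gamma)\in\Gamma_{n+1}$ for all $\gamma$.
\end{proof}

The pointed surface will be recovered from the formal series
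$$
S_\gamma(t;\alpha,h):=\sum_{n\geq0}(-t)^n\,\theta_x(\gamma)(\alpha^n,h),\qquad\alpha,h\in H^*_\bC,
$$
where $\alpha^n$ denotes the letter $\alpha$ repeated $n$ times. Put
$$
T\beta:=-*d\Phi(\alpha\wedge\beta),\qquad\beta_n:=(-1)^n\omega(\alpha^n,h)=T^nh,\qquad a:=\int_{P_0}\alpha.
$$
Since $\omega(\alpha^j)=0$ for $j\geq2$, we have
$$
\theta_x(\gamma)(\alpha^n,h)=\sum_{j=0}^n\int_\gamma\frac{(\alpha(\gamma)-a)^{n-j}}{(n-j)!}\,\omega(\alpha^j,h).
$$
Therefore, as formal series in $t$,
\begin{equation}\label{S}
S_\gamma(t;\alpha,h)=e^{-t\alpha(\gamma)}\int_\gamma e^{ta}\sum_{n\geq0}t^n\beta_n.
\end{equation}

\section{Positivity of the Second Maurer-Cartan Form}

In this section $g\geq2$. Fix a tangent vector $u$ with Beltrami differential $\mu$. For a holomorphic $1$-form $a$ we decompose the $(0,1)$-form $a\mu$ as
$$
a\mu=\xi a+\dc\ell_a,
$$
where $\xi a$ is antiholomorphic and $\ell_a$ is a smooth function with $\ell_a(P_0)=0$. The linear map $\xi$ is the variation of the period matrix. For holomorphic $a$ and $b$ put
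$$
\Omega_{a,b}:=\xi a\wedge b+a\wedge\xi b.
$$
Since $a\mu\wedge b=b\mu\wedge a$, we have
\begin{equation}\label{dl}
d(\ell_ab-\ell_ba)=-\Omega_{a,b}.
\end{equation}
The first of the following formulae is essentially the variation of the harmonic volume; compare \cite{H,K2}.

\begin{lemma}\label{comp}
Let $a$ and $b$ be holomorphic and $c$ antiholomorphic. Then
\begin{align*}
\eta_1(u)(a,b,c)&=\int_C(\ell_ab-\ell_ba)\wedge c,\\
\eta_2(u)(a,b,a,c)&=-2\ii\int_C\Phi(a\wedge c)\,\Omega_{a,b}\qquad\text{if }I(a,c)=0.
\end{align*}
\end{lemma}

\begin{proof}
The conjugate words contain only one holomorphic letter. In each term of \eqref{q} one arc is then purely antiholomorphic, so $q$ vanishes on them. It remains to compute $\int q(w)\mu$.

If $w$ has length $\geq2$, then $\omega(w)$ is coexact. Hence $\int\omega'(w)\wedge\xi a=0$ and $2d\omega'(w)=d\omega(w)$. As $\ell_a(P_0)=0$, we get
\begin{equation}\label{parts}
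2\int_Ca\,\omega'(w)\mu=2\int_C\omega'(w)\wedge d\ell_a=\int_C\ell_a\,(\omega\wedge\omega)(w).
\end{equation}
Now $q(a,b,c)=2a\,\omega'(b,c)+2b\,\omega'(c,a)$, and the first formula follows.

For the second, let $F=\Phi(a\wedge c)$, a smooth function. We have $\omega(a,b)=\omega(b,a)=0$ and $\omega(a,c)=-\omega(c,a)=*dF$. So
$$
q(a,b,a,c)=2a\,\omega'(b,a,c)+2b\,\omega'(a,c,a)+2a\,\omega'(c,a,b).
$$
The values of $\omega\wedge\omega$ on these three words are $b\wedge*dF$, $-2a\wedge*dF$ and $b\wedge*dF$. By \eqref{parts} and Stokes' theorem,
$$
\int_Cq(a,b,a,c)\mu=2\int_C(\ell_ab-\ell_ba)\wedge*dF=2\ii\int_CF\,d(\ell_ab-\ell_ba).
$$
We conclude by \eqref{dl}.
\end{proof}

Call $u$ {\bf vertical} if it is tangent to a fiber of the map $\Tg\to\mathcal T_g$ forgetting $P_0$ and $v$. This means $\mu=\dc V$ for a smooth $(1,0)$-vector field $V$. The velocity of the marked point is then $\dot P=V(P_0)+\overline{V(P_0)}$. Verticality can be read off from $\eta_1$ and $\eta_2$ by conditions which do not mention the complex structure.

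\begin{proposition}\label{vert}
The vector $u$ is vertical if and only if
\begin{enumerate}
\item[(a)] $\eta_1(u)=N(ZI)$ for some $Z\in H$, and
\item[(b)] $\eta_2(u)(a,b,a,c)=0$ for all $a,b,c\in H^*_\bC$ with $I(a,b)=I(a,c)=0$.
\end{enumerate}
In that case $Z=-\omegaone(\dot P)$.
\end{proposition}

\begin{proof}
The map $Z\mapsto N(ZI)=Z\wedge I$ is injective because $g\geq2$. For holomorphic $a,b$ and antiholomorphic $c$ we have
\begin{equation}\label{NZI}
N(ZI)(a,b,c)=\int_C(a(Z)b-b(Z)a)\wedge c.
\end{equation}

Suppose $\mu=\dc V$, and put $Z=-\omegaone(\dot P)$. Then $\xi=0$ and $\ell_a=a(V)+a(Z)$. By Lemma \ref{comp}, $\eta_1(u)$ and $N(ZI)$ agree on the words in \eqref{NZI}. Both tensors are real and cyclically invariant, and vanish on purely holomorphic words. So they are equal. Under the assumptions of (b), all the forms occurring in $q(a,b,a,c)$ are smooth at $P_0$. This quadratic differential is then holomorphic on $C$ and annihilates $\dc V$. The same holds for the conjugate word, which gives (b).

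Conversely, assume (a) and (b). The bilinear form $\int a\wedge\xi b=\int ab\mu$ on holomorphic forms is symmetric. By the Takagi factorization of complex symmetric matrices, there is an orthonormal basis $\psi_1,\dots,\psi_g$ with $\xi\psi_j=\lambda_j\overline{\psi_j}$ and $\lambda_j\geq0$. Fix $j\neq k$ and put
$$
\Omega:=\Omega_{\psi_j,\psi_k}=-\Omega_{\psi_k,\psi_j}=\lambda_j\overline{\psi_j}\wedge\psi_k+\lambda_k\psi_j\wedge\overline{\psi_k}.
$$
Then $\overline\Omega=\lambda_j\psi_j\wedge\overline{\psi_k}-\lambda_k\psi_k\wedge\overline{\psi_j}$, and Lemma \ref{comp} gives
\begin{multline*}
\lambda_j\,\eta_2(u)(\psi_j,\psi_k,\psi_j,\overline{\psi_k})+\lambda_k\,\eta_2(u)(\psi_k,\psi_j,\psi_k,\overline{\psi_j})\\
=-2\ii\int_C\overline{\Phi\Omega}\;\Omega=2\ii\,\|d\Phi\Omega\|^2_{L^2}.
\end{multline*}
By (b) the left side vanishes, so $\Omega=0$. This means $\lambda_jf=\lambda_k\overline f$ for the non-constant meromorphic function $f=\psi_k/\psi_j$. Hence $\lambda_j=\lambda_k=0$, and we have proved $\xi=0$.

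By \eqref{dl} the $(1,0)$-form $(\ell_a-a(Z))b-(\ell_b-b(Z))a$ is now holomorphic. By (a), Lemma \ref{comp} and \eqref{NZI} it pairs to zero with every antiholomorphic form, so it vanishes. Therefore $V:=(\ell_a-a(Z))/a$ is independent of $a$. Holomorphic $1$-forms have no common zero, so $V$ is a smooth vector field on $C$. It satisfies $\dc V=\mu$.
\end{proof}

\begin{theorem}\label{imm}
Let $g\geq2$. At every point of $\Tg$ the common kernel of $\eta_1$ and $\eta_2$ is the real line tangent to the rescalings of $v$. Thus $\theta^{\leq3}$ is an immersion of $\To$, while $\theta^{\leq2}$ is nowhere an immersion. The coefficients of $N(\omega'\omega')_{(3)}$ and $N(\omega'\omega')_{(4)}$ span $H^0(C;2K+2P_0)$.
\end{theorem}

\begin{proof}
Suppose $\eta_1(u)=\eta_2(u)=0$. By Proposition \ref{vert}, $u$ is vertical with $\omegaone(\dot P)=0$. So $\dot P=0$, and $u$ is tangent to the $\bC$-orbit. Along this orbit Theorem \ref{kaw}(2) gives $\eta_1(u)=0$ and $\eta_2(u)=\dot s\operatorname{ad}I$, and $\dot s=0$ exactly for the rescalings. This proves the first two assertions.

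If the coefficients did not span, Serre duality would give a non-zero class $[\mu]$ annihilating them. Then both $\mu$ and $\ii\mu$ would lie in the common kernel, which is a real line.
\end{proof}

\section{Elliptic Curves}

In this section $g=1$. Put $\langle\alpha,k\rangle=\int_C\alpha\wedge*k$ and $|k|^2=\langle k,k\rangle$. For $k\in H^1(C;\bZ)$ let $E_k=\exp(2\pi\ii\int_{P_0}k)$. The sums below run over the non-zero elements $k$ of this lattice. All Fourier coefficients of $\delta_0$, with respect to the flat volume form of total mass $1$, are equal to $1$. Hence induction on \eqref{rec} gives, for $n\geq1$,
\begin{equation}\label{four}
\omega(\alpha^n,h)=(-1)^n\omega(h,\alpha^n)=-I(\alpha,h)\sum_k\frac{\langle\alpha,k\rangle^{n-1}}{(2\pi\ii)^n|k|^{2n}}\,E_k*k.
\end{equation}
The series converges in $L^2$ for $n=2$, and absolutely for $n\geq3$.

\begin{theorem}\label{imm1}
Let $g=1$. At every point the common kernel of $\eta_2$ and $\eta_4$ is the real line tangent to the rescalings of $v$. Thus $\theta^{\leq5}$ is an immersion of $\mathcal T^\circ_{1,1}$, while $\theta^{\leq4}$ is nowhere an immersion.
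\end{theorem}

\begin{proof}
Let $\alpha$ and $h$ be real. The differential $q(h,h,\alpha^4)$ has at most one simple pole. So it is translation invariant, and equals its mean value.

In \eqref{q}, a cut with a one-letter arc has mean zero, because the other factor has no constant Fourier coefficient. A cut with an arc $\alpha^j$, $j\geq2$, contributes nothing. There remain the products $\omega'(h,\alpha^j)\,\omega'(\alpha^{4-j},h)$ for $j=1,2,3$. By \eqref{four} and Parseval's formula they have the same mean, and we obtain
$$
q(h,h,\alpha^4)=-\frac{6I(\alpha,h)^2}{(2\pi)^4}\sum_k\frac{\langle\alpha,k\rangle^2}{|k|^8}\,(k')^2.
$$
Consider the real quadratic form $Q(k)=2\Re\int_C(k')^2\mu$ on $H^*$. If $\eta_4(u)=0$, then $\sum_k\langle\alpha,k\rangle^2Q(k)|k|^{-8}=0$ for every real $\alpha$. Since $Q$ is a linear combination of squares $\langle\alpha,\cdot\rangle^2$, it follows that $\sum_kQ(k)^2|k|^{-8}=0$. Hence $Q=0$, so $u$ does not change the elliptic curve and is tangent to the $\bC$-orbit. We finish as in Theorem \ref{imm}.

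The free Lie algebra on two generators has dimensions $1,2,3,6$ in degrees $2,3,4,5$. So $\fh_1,\fh_2,\fh_3$ have dimensions $0,1,0$, and $\theta^{\leq4}$ has rank $1<3$.
\end{proof}

The same Fourier series recovers the complex structure.

\begin{proposition}\label{star1}
For $g=1$ the expansion $\theta_x$ determines the operator $*$ on $H^*$.
\end{proposition}

\begin{proof}
Let $k_0$ be a non-zero lattice vector, $\alpha=-2\pi\ii k_0$, and $I(k_0,h)=1$. With $\rho_k=\langle k_0,k\rangle/|k|^2$, formula \eqref{four} gives
$$
\sum_{n\geq3}t^n\beta_n=-\sum_k\frac{t^3\rho_k^2}{1-t\rho_k}\,\frac{E_k*k}{|k|^2}.
$$
The terms are $O(|k|^{-3})$, so this is a meromorphic function of $t\in\bC$ with values in continuous $1$-forms. The forms $\beta_0,\beta_1,\beta_2$ are integrable along $\gamma$ and contribute an entire function to \eqref{S}. Hence $S_\gamma$ is meromorphic, and
$$
\lim_{t\to1}(1-t)S_\gamma(t;\alpha,h)=-\sum_{\rho_k=1}\frac1{|k|^2}\int_\gamma E_{k-k_0}*k.
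$$
If $\rho_k=1$ and $k\neq k_0$, then $k-k_0$ is orthogonal to $k$. So $*k$ is a multiple of $k-k_0$, and $E_{k-k_0}*k$ is exact. The limit is therefore $-(*k_0)(\gamma)/|k_0|^2$.

Thus $\theta_x$ determines $*k_0$ up to a positive factor for every $k_0$. This determines $*$ up to a positive factor, which is fixed by $*^2=-1$.
\end{proof}

\part{Reconstruction of the Riemann Surface}

\section{Analytic Continuation of Twisted Periods}

In \S\S4 and 5 we assume $g\geq2$, and fix $x\in\Tg$ and a non-zero {\bf real} class $\alpha\in H^*$. Put $\alpha^\perp=\{h\in H^*:I(\alpha,h)=0\}$. We choose a norm $|h|$ on $H^*$ and a smooth conformal metric on $C$. The letter $K$ denotes constants independent of $t$ and $h$.

We regard $a=\int_{P_0}\alpha$ as a function on the universal covering $\Ct$ of the closed surface, vanishing at a chosen lift of $P_0$. A real $1$-form $\sigma$ on $C$ is called {\bf $t$-closed} if $d\sigma+t\alpha\wedge\sigma=0$, that is, if $e^{ta}\sigma$ is closed on $\Ct$.

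\begin{lemma}\label{cont}
\begin{enumerate}
\item For $h\in\alpha^\perp$ the series $\sum t^n\beta_n$ converges uniformly near $t=0$ and continues real analytically to a family $\beta_t(h)$, $t\in\bR$, of smooth $t$-closed forms. We have $\sup_C|\beta_t(h)|\leq K(1+|t|)^3|h|$. In particular $S_\gamma(t;\alpha,h)$ continues to all $t\in\bR$, and
$$
S_\gamma(t;\alpha,h)=\int_\gamma e^{ta}\beta_t(h)\qquad\text{for }\gamma\in\Gamma_2.
$$
\item Let $t\geq1$, and let $\sigma$ be smooth and $t$-closed. There is $h\in\alpha^\perp$ with $|h|\leq Kt\|\sigma\|_{L^2}$ such that $S_\gamma(t;\alpha,h)=\int_\gamma e^{ta}\sigma$ for all $\gamma\in\Gamma_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathcal B$ be the Hilbert space of real coexact $L^2$ forms $*df$. For $\beta\in\alpha^\perp\oplus\mathcal B$ we have $\int\alpha\wedge\beta=0$, so no delta current occurs in $T\beta$. Hence $T$ maps this space to $\mathcal B$ and gains one Sobolev derivative. On $\mathcal B$ it is skew-adjoint, because
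$$
(T*df_1,*df_2)_{L^2}=\int_Cf_2\,\alpha\wedge*df_1=\int_Cf_2\,df_1\wedge*\alpha
$$
and $*\alpha$ is closed. So for real $t$ the operator $1-tT$ on $\mathcal B$ has an inverse of norm $\leq1$, analytic in $t$. The form
$$
\beta_t(h):=h+t(1-tT)^{-1}Th
$$
continues the series and has $L^2$ norm $\leq K(1+|t|)|h|$. It is the unique solution of $\beta=h+tT\beta$ in $h+\mathcal B$. This equation shows that it is smooth and $t$-closed. Iterating once gives $\beta=h+tTh+t^2T^2\beta$. Since $T^2$ maps $L^2$ boundedly to $W^{2,2}\subset C^0$, we obtain the estimate and the analyticity in the uniform norm. Now apply \eqref{S}.

(2) Let $f$ be the function of mean zero defined by $(1-tT)*df=*d\Phi d*\sigma$. It is smooth. The right side has the same norm as the exact part of $\sigma$, so $\|df\|_{L^2}\leq\|\sigma\|_{L^2}$. Applying $d$, we find $d*(df+tf\alpha)=d*\sigma$. Hence
$$
\beta:=\sigma-(df+tf\alpha)=\sigma-e^{-ta}d(e^{ta}f)
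$$
is coclosed and $t$-closed. By the Poincar\'e inequality $\|\beta\|_{L^2}\leq Kt\|\sigma\|_{L^2}$.

Let $h$ be the harmonic part of $\beta$. Integrating $d\beta=-t\alpha\wedge\beta$ over $C$ shows $h\in\alpha^\perp$. The same equation gives $\beta=h+tT\beta$, so $\beta=\beta_t(h)$. Finally $\int_\gamma d(e^{ta}f)=0$ whenever $\alpha(\gamma)=0$.
\end{proof}

For $\gamma\in\Gamma_2$ we may therefore define
$$
\nu(\alpha,\gamma):=\limsup_{t\to+\infty}\frac1t\log\max\bigl\{|S_\gamma(t;\alpha,h)|:h\in\alpha^\perp,\ |h|\leq1\bigr\}.
$$
Analytic continuation is unique, so $\nu(\alpha,\gamma)$ {\bf depends only on the expansion} $\theta_x$.

\section{Exponential Growth and Critical Values}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{crit}
For every $\gamma\in\Gamma_2$, the number $\nu(\alpha,\gamma)$ is either $-\infty$ or a critical value of $a:\Ct\to\bR$. It is finite for at least one $\gamma$.
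\end{theorem}

The holomorphic form $\alpha+\ii*\alpha$ defines a singular flat metric on $C$. There is a decomposition of $C$ into Euclidean triangles whose vertices are exactly the zeros of this form \cite[\S4]{MS}. Let $n_0,n_1,n_2$ be the numbers of its vertices, edges and faces, and lift it to $\Ct$. The function $a$ is affine on each cell, and the vertices are its critical points.

Choose oriented lifts $e_1,\dots,e_{n_1}$ of the edges and put $c_i=\max_{e_i}a$. Let $\Pi=\alpha(H_1(C;\bZ))\subset\bR$. Every element of $c_i+\Pi$ is a critical value of $a$.

Let $Z_t$ be the space of real $1$-cocycles $z$ on $\Ct$ such that $z(\tau e)=e^{t\alpha(\tau)}z(e)$ for all edges $e$ and deck transformations $\tau$. In the coordinates $z_i=z(e_i)$ it is defined by $n_2$ linear equations. Each $z\in Z_t$ is the coboundary of a function $f$ on the vertices, and
\begin{equation}\label{aff}
f(\tau p)=e^{t\alpha(\tau)}f(p)+b(\tau)
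\end{equation}
for some constants $b(\tau)$. For $\gamma\in\Gamma_2$ we put $z(\gamma):=b(\gamma)$. This is the sum of $z$ along an edge path from any vertex $p$ to $\gamma p$. A $t$-closed form $\sigma$ gives an element $z(e)=\int_ee^{ta}\sigma$ of $Z_t$, with $z(\gamma)=\int_\gamma e^{ta}\sigma$. We need a converse with estimates.

\begin{lemma}\label{smooth}
For each $\epsilon>0$ there is a constant $K_\epsilon$ with the following property. If $t>0$ and $z\in Z_t$ satisfies $|z_i|\leq e^{tc_i}$ for all $i$, then there is a smooth $t$-closed form $\sigma$ with $\sup_C|\sigma|\leq K_\epsilon e^{\epsilon t}$ and $\int_\gamma e^{ta}\sigma=z(\gamma)$ for all $\gamma\in\Gamma_2$.
\end{lemma}

\begin{proof}
For a vertex $p$ let $U_p$ be the part of its open star where $a>a(p)-\epsilon$. These open sets cover $\Ct$, since $a$ attains its minimum on each closed cell at a vertex. Choose an equivariant smooth partition of unity $\chi_p$ subordinate to them. The function $F=\sum f(p)\chi_p$ satisfies \eqref{aff}. So $\sigma=e^{-ta}dF$ descends to a $t$-closed form on $C$ with the required periods.

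If $P\in U_p\cap U_{p'}$, then $p$ and $p'$ are equal or joined by an edge $e$. In the second case
$$
|f(p)-f(p')|\leq e^{t\max_ea}\leq e^{t(a(P)+\epsilon)}.
$$
The estimate now follows from $dF=\sum_p(f(p)-f(p'))\,d\chi_p$.
\end{proof}

Let $\bK$ be the field of germs at $t=+\infty$ generated over $\bR$ by the functions $e^{ct}$, $c\in\Pi$. Each non-zero $\phi\in\bK$ is asymptotic to a non-zero constant times $e^{t\deg\phi}$, where $\deg\phi\in\Pi$. Put $\deg0=-\infty$.

The equations of $Z_t$ have coefficients in $\bK$, and define a subspace $Z\subset\bK^{n_1}$. A non-zero minor does not vanish for large $t$. So any basis of $Z$ specializes to a basis of $Z_t$ for all large $t$.

\begin{lemma}\label{pivot}
There are a subset $J\subset\{1,\dots,n_1\}$ and a basis $\{z^j\}_{j\in J}$ of $Z$ such that $z^j_i=\delta_{ij}$ for $i\in J$, and $\deg z^j_i\leq c_i-c_j$ for all $i$.
\end{lemma}

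\begin{proof}
Let $D_J$ be the maximal minors of the matrix of some basis of $Z$. Choose $J$ maximizing $\deg D_J-\sum_{i\in J}c_i$, and let $\{z^j\}$ be the basis dual to the coordinates in $J$. By Cramer's rule $z^j_i=\pm D_{(J\setminus\{j\})\cup\{i\}}/D_J$ for $i\notin J$. The inequality follows from the choice of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We claim that
\begin{equation}\label{nu}
\nu(\alpha,\gamma)=\max_{j\in J}\bigl(c_j+\deg z^j(\gamma)\bigr),
\end{equation}
which implies the first assertion.

Let $|h|\leq1$, and let $z\in Z_t$ be the cocycle of $\beta_t(h)$. By Lemma \ref{cont}(1) we have $|z_j|\leq K(1+t)^3e^{tc_j}$. For large $t$,
$$
S_\gamma(t;\alpha,h)=z(\gamma)=\sum_{j\in J}z_j\,z^j(\gamma)(t).
$$
This proves the inequality $\leq$ in \eqref{nu}.

Conversely, fix $j\in J$ and $\epsilon>0$. For large $t$ the cocycle $z=e^{tc_j}z^j(t)$ satisfies $|z_i|\leq Ke^{tc_i}$, by Lemma \ref{pivot}. Lemmas \ref{smooth} and \ref{cont}(2) provide $h\in\alpha^\perp$ with
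$$
|h|\leq KK_\epsilon\,te^{\epsilon t},\qquad S_\gamma(t;\alpha,h)=e^{tc_j}z^j(\gamma)(t).
$$
Hence $\nu(\alpha,\gamma)\geq c_j+\deg z^j(\gamma)-\epsilon$, and \eqref{nu} follows.

For the second assertion fix a large $t$. We have $\dim Z_t\geq n_1-n_2=n_0+2g-2>n_0$. By \eqref{aff}, each $z\in Z_t$ gives an affine action of the deck group on $\bR$. If this action has a fixed point, then $f$ can be chosen with $b=0$, and such functions form a space of dimension $n_0$. So for some $z$ the action has no fixed point.

This action contains a map which is not a translation, and which therefore has a unique fixed point. If the action were commutative, that point would be fixed by the whole group. Hence $z(\gamma)\neq0$ for some commutator $\gamma$. Since the $z^j(t)$ span $Z_t$, some $z^j(\gamma)$ is non-zero, and \eqref{nu} is finite.
\end{proof}

\section{The Global Torelli Theorem}

We first show that a Riemann surface is determined by any open piece of its image in the real Jacobian $H/H_\bZ$, where $H_\bZ$ is the integral lattice.

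\begin{lemma}\label{rigid}
Let $C_1$ and $C_2$ be marked surfaces of genus $g\geq2$, and $U\subset C_1$ a non-empty connected open set. Suppose a smooth map $\psi:U\to C_2$ satisfies $\psi^*\omega_{(1)}^{C_2}=\omega_{(1)}^{C_1}$. Then $\psi$ extends to a biholomorphic map $C_1\to C_2$ inducing the identity on $H$.
\end{lemma}

\begin{proof}
The form $\omegaone$ is injective on each tangent plane, so $\psi$ is a local diffeomorphism. On a suitable small open subset of $\psi(U)$, two independent holomorphic forms of $C_2$ can be written as $d\zeta$ and $dG(\zeta)$, with $\zeta$ a coordinate and $d^2G/d\zeta^2$ nowhere zero. Both $W=\zeta\circ\psi$ and $G(W)$ are harmonic on $C_1$. Hence
$$
0=\partial\dc\,G(W)=\frac{d^2G}{d\zeta^2}(W)\,\partial W\wedge\dc W.
$$
So $\psi$ is holomorphic or antiholomorphic on some open set. A harmonic form is determined by its restriction to an open set, and it follows that $*_1=\pm*_2$ on $H^*$. The sign is $+$, because $I(\alpha,*\alpha)>0$ on both surfaces.

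The two surfaces therefore induce the same complex structure on $H/H_\bZ$. Their Abel-Jacobi maps $j_1$ and $j_2$ are holomorphic embeddings into this complex torus, and $j_2\circ\psi=j_1+c$ on $U$ for a constant $c$. The irreducible curves $j_1(C_1)+c$ and $j_2(C_2)$ share an open set, so they coincide. The extension is $j_2^{-1}\circ(j_1+c)$.
\end{proof}

\begin{theorem}\label{main}
For every $g\geq1$ the harmonic Magnus expansion is injective on $\To$.
\end{theorem}

\begin{proof}
Suppose $\theta_{x_1}=\theta_{x_2}$, and let $(C_i,P_i)$ be the pointed surface of $x_i$. By Lemma \ref{mark} it suffices to find an isomorphism $(C_1,P_1)\to(C_2,P_2)$ inducing the identity on $H$. For $g=1$ it is provided by Proposition \ref{star1}. Assume $g\geq2$.

Put $A_i=\int_{P_i}\omega^{C_i}_{(1)}:\Ct_i\to H$, so that the function $a$ on $\Ct_i$ is $\alpha\circ A_i$. A general canonical divisor is reduced. So we can choose an open ball $O\subset H^*$ such that the harmonic form of every $\alpha\in O$ has only simple zeros on both surfaces. The critical points of $\alpha\circ A_i$ are then given by countably many smooth maps $p:O\to\Ct_i$.

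Each such $p$ is a submersion. Indeed, the Hessian at $p(\alpha)$ is non-degenerate, and every covector at $p(\alpha)$ is the value of a harmonic form. Moreover, since $p(\alpha)$ is a critical point, the critical value $\kappa_p(\alpha)=\alpha(A_i(p(\alpha)))$ has differential
\begin{equation}\label{env}
(d\kappa_p)_\alpha=A_i(p(\alpha))\in H=(H^*)^*.
\end{equation}

The numbers $\nu(\alpha,\gamma)$ are the same for $x_1$ and $x_2$. By Theorem \ref{crit}, the functions $\alpha\circ A_1$ and $\alpha\circ A_2$ have a critical value in common for every $\alpha\in O$. Thus $O$ is the union of the countably many closed sets $\{\kappa_{p_1}=\kappa_{p_2}\}$, where $p_i$ maps to $\Ct_i$. By Baire's theorem one of them has an interior point. On its interior \eqref{env} gives $A_1\circ p_1=A_2\circ p_2$.

Composing $p_2$ with a local section of $p_1$, we obtain a local map $\psi$ from $\Ct_1$ to $\Ct_2$ with $A_2\circ\psi=A_1$. Lemma \ref{rigid} applies. If we base the Abel-Jacobi maps at $P_1$ and $P_2$, the constant $c$ in its proof is zero. So the resulting isomorphism sends $P_1$ to $P_2$.
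\end{proof}

For $g\geq2$, the injective immersion $\theta$ is not a homeomorphism onto its image in the product topology. In fact $\M(n)$ contains the $n$-th term of the lower central series of the Torelli group. The latter group has non-abelian free subgroups, so we can choose $1\neq\varphi_n\in\M(n)$. Then $\theta_{\varphi_nx}\to\theta_x$, whereas $\varphi_nx$ leaves every compact set. For the same reason no truncation of $\theta$ is injective on $\To$ itself.

\section{The Truncation in Degree Three}

In this section $g\geq2$, and we write $\Psi=\theta^{\leq3}$. By Theorem \ref{imm} it is a real analytic immersion of $\To$ into a finite-dimensional vector space.

\begin{theorem}\label{gen}
Let $C$ be any compact Riemann surface of genus $g\geq2$. For $P_0$ outside a subset of $C$ of measure zero, and for every $x\in\To$ lying over $(C,P_0)$, we have $\Psi^{-1}(\Psi(x))=\M(3)x$.
\end{theorem}

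\begin{proof}
Let $F$ be a fiber of $\To\to\mathcal T_g$ with underlying surface $C$. The marked point defines a surjective submersion $F\to C$. By Theorem \ref{kaw}, the asserted property of $x$ is invariant under $\M_{g,1}$ and $\bC$. So it depends only on $(C,P_0)$, and it suffices to prove it for almost every $x\in F$.

Cover $\To$ by countably many open sets $W$ on which $\Psi$ has an analytic left inverse $r$, defined on an open neighborhood $W'$ of $\Psi(W)$. On each component of $F\cap\Psi^{-1}(W')$ consider the analytic map $\psi=r\circ\Psi$. The equation $\Psi\circ\psi=\Psi$ holds either on the whole component or on a null subset. Let $x\in F$ lie outside all these null sets, and suppose $\Psi(y)=\Psi(x)$ with $y\in W$. Then $y=\psi(x)$, and $\Psi\circ\psi=\Psi$ near $x$ in $F$.

Differentiating, we get $\eta_p(\psi_*u)=\eta_p(u)$ for $p=1,2$ and all $u$ tangent to $F$ near $x$. Conditions (a) and (b) of Proposition \ref{vert} hold for $u$, hence for $\psi_*u$. So $\psi$ maps a neighborhood of $x$ into a single fiber, with underlying surface $C'$. The last assertion of that proposition shows that the velocities of the two marked points satisfy
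$$
\omega^{C'}_{(1)}(\dot P')=\omega^C_{(1)}(\dot P).
$$
Compose $\psi$ with a local section of $F\to C$ through $x$, and with the projection to $C'$. We obtain a map as in Lemma \ref{rigid}, sending the marked point of $x$ to that of $y$. Lemmas \ref{rigid} and \ref{mark} give $y\in\M(3)x$.
\end{proof}

We end by showing that the null set cannot always be omitted. Symmetry can force $\Psi(x)$ to be rational, much as it can force a Ceresa class to be torsion \cite{BLLS}. We use the identifications
$$
\fh_1=\Lambda^3H,\qquad\fh_2=\operatorname{Sym}^2(\Lambda^2H)/\Lambda^4H.
$$
They involve the intersection form once, so an antisymplectic map acts on $\fh_2$ by minus its action on the right side. We also use that the images of the Johnson homomorphisms $\M(1)\to\fh_1$ and $\M(2)\to\fh_2$ span these spaces, by Johnson \cite{J} and Morita \cite[\S1]{Mo}.

\begin{theorem}\label{ex}
Let $C$ be the curve $Y^2=X^5+1$ of genus $2$, and $P_0$ its point at infinity. For any $x$ lying over $(C,P_0)$, the fiber of $\Psi$ through $x$ contains points with infinitely many different period matrices.
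\end{theorem}

\begin{proof}
Let $\zeta=e^{2\pi\ii/5}$. The maps $\sigma(X,Y)=(\zeta X,-Y)$ and $\iota(X,Y)=(\overline X,\overline Y)$ fix $P_0$. By Theorem \ref{kaw} we may assume that $\iota$ fixes $v$.

First we check that no non-zero element of $(\fh_1\oplus\fh_2)\otimes\bC$ is invariant under both $\sigma$ and $\iota$. Since $\sigma^5=-1$ on $H$, there is none in $\fh_1$. Choose a basis $e_{\pm1},e_{\pm2}$ of $H\otimes\bC$ with $\sigma^6e_j=\zeta^je_j$ and $\iota e_j=e_{-j}$, where $\iota$ is extended $\bC$-linearly. Write $e_{j,k}=e_j\wedge e_k$. The $\sigma^6$-invariant part of $\operatorname{Sym}^2(\Lambda^2H)\otimes\bC$ is spanned by
$$
e_{1,-1}^2,\qquad e_{2,-2}^2,\qquad e_{1,-1}e_{2,-2},\qquad e_{1,2}e_{-1,-2},\qquad e_{1,-2}e_{-1,2}.
$$
All five are fixed by $\iota$. As $\iota$ is antisymplectic, it acts by $-1$ on the $\sigma$-invariant part of $\fh_2\otimes\bC$.

Next we show that $\Psi(x)$ is rational. The construction of $\omega$ is natural under $\sigma$ and $\iota$, and $\sigma$ rotates $v$ by a root of unity. Hence
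$$
|\iota|\circ\theta_x\circ\iota^{-1}=\theta_x,\qquad|\varphi_\sigma|\circ\theta_x\circ\varphi_\sigma^{-1}=e^{sI}\theta_xe^{-sI},
$$
where $\varphi_\sigma$ is a mapping class acting as $\sigma$ on $H$, and $s\in\bQ$. Apply any field automorphism of $\bC$ to the coefficients of $\theta_x$. The result is a complex symplectic expansion satisfying the same two relations. It equals $e^D\circ\theta_x$ for a unique $D\in\prod_p\fh_p\otimes\bC$, and the relations force $D$ to be invariant under $\sigma$ and $\iota$. So $D$ has no terms in $\fh_1\oplus\fh_2$, and $\Psi(x)$ is unchanged. Thus $\Psi(x)$ is rational.

For $\varphi\in\M_{2,1}$ let $R(\varphi)$ be the automorphism of $\T/\T_4$ with $\Psi(x)\circ\varphi=R(\varphi)\circ\Psi(x)$. Then $R$ is a homomorphism, and $R(\varphi)|\varphi|^{-1}$ is a rational point of the two-step nilpotent group $\exp(\fh_1\oplus\fh_2)$. We have $\Psi(\varphi x)=\Psi(x)$ if and only if $R(\varphi)=|\varphi|$. By the results of Johnson and Morita and the Baker-Campbell-Hausdorff formula, $R(\M(1))$ contains $\exp L$ for some lattice $L$ in the rational form of $\fh_1\oplus\fh_2$.

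Let $\tau$ be a non-separating Dehn twist. Both $|\tau|$ and $R(\tau)$ are unipotent. So $\log(R(\tau)^n|\tau|^{-n})$ is a polynomial in $n$ with rational coefficients and no constant term. For a suitable $n>0$ its value lies in $L$, and then $R(\tau^n)|\tau|^{-n}=R(\chi)$ with $\chi\in\M(1)$. The element $\varphi=\chi^{-1}\tau^n$ satisfies $R(\varphi)=|\varphi|=|\tau|^n$. Hence $\Psi(\varphi^jx)=\Psi(x)$ for all $j\in\bZ$. The period matrices of these points are distinct, because $|\varphi|$ has infinite order and the stabilizer of a period matrix in $Sp_4(\bZ)$ is finite.
\end{proof}

\end{document}
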